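\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\def\Z{{\bf Z}}
\def\P{{\bf P}}
\def\eps{\varepsilon}
\def\Cox{\hfill$\Box$\medskip}
\def\proof{\medskip\noindent{\bf Proof.} }

\begin{document}

\title{Two-dimensional Markov random fields with coexisting infinite clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\"aggstr\"om and Mester showed that a translation invariant site percolation on $\Z^2$ with uniform finite energy can have both an infinite open cluster and an infinite closed cluster. We show that such a process can be a Markov random field, that is, a Gibbs measure for a translation invariant interaction of finite range. Its conditional probabilities can be kept in $(\eps,1-\eps)$ for any $\eps<1-p_c$, where $p_c$ is the critical value for i.i.d.\ site percolation. This range of $\eps$ is optimal.
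\end{abstract}

\section{Introduction}

A {\bf site percolation} on $\Z^2$ is a random configuration $X\in\{0,1\}^{\Z^2}$. Sites with value $1$ are open and those with value $0$ are closed. The nearest-neighbor components of these two sets are the {\bf open clusters} and the {\bf closed clusters}. We call $X$ {\bf translation invariant} if its law is preserved by all shifts, and we speak of {\bf coexistence} when there is an infinite cluster of each kind.

Positive association prevents coexistence under mild further conditions, by theorems of Gandolfi, Keane and Russo \cite{GKR} and Sheffield \cite{Sh}; see Glazman, Harel and Zelesko \cite{GHZ} for general planar graphs. Without it, the following two properties are natural substitutes to try.

\begin{defn}
A site percolation $X$ has {\bf $\eps$-finite energy} if, for every $x$, a.s.\
\[
\eps<\P\big(X(x)=1\mid X(\Z^2\setminus\{x\})\big)<1-\eps .
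\]
It is a {\bf Markov random field} if there is an $r<\infty$ such that, for every finite $A$, the conditional law of $X(A)$ given $X(\Z^2\setminus A)$ depends only on the sites within distance $r$ of $A$.
\end{defn}

H\"aggstr\"om and Mester \cite{HM} constructed a translation invariant process with coexistence and $\eps$-finite energy for some $\eps>0$. Klausen and Kravitz \cite{KK} recently proved that the analogue for bond percolation cannot happen in a half-plane, and Tim\'ar \cite{Ti} generalized their result. The example in \cite{HM} is a hierarchical pattern observed through i.i.d.\ noise. The conditional law of a site depends on the hidden pattern, which no bounded neighborhood reveals with certainty. One might therefore hope that the Markov property rules out coexistence. We show that it does not, for any $\eps$ at which an infinite cluster is possible at all.

By an {\bf interaction} we mean a formal Hamiltonian $H$ that is the sum of all translates of one real function of finitely many sites. Every interaction has a translation invariant Gibbs measure, and all its Gibbs measures are Markov random fields \cite{Ge}. Let $p_c\approx0.593$ be the critical value for i.i.d.\ site percolation on $\Z^2$.

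\begin{thm}\label{thm:main}
Let $\eps>0$.
\begin{description}
\item{(a)} If $\eps<1-p_c$, there is an interaction on $\{0,1\}^{\Z^2}$ all of whose translation invariant Gibbs measures have $\eps$-finite energy and a.s.\ contain an infinite open cluster and an infinite closed cluster.
\item{(b)} If $\eps\geq1-p_c$, a site percolation with $\eps$-finite energy a.s.\ has no infinite cluster of either kind.
\end{description}
\end{thm}

Part (b) is standard. Revealing the sites one at a time shows that the open set and the closed set are each dominated by critical i.i.d.\ percolation, which has no infinite cluster \cite{Ru}. In (a), both infinite clusters are unique by Burton and Keane \cite{BK}. The range of our interaction is enormous and depends on $\eps$, and two of its parameters come from a fixed point theorem. We do not obtain rotation invariance.

As in \cite{HM}, the infinite clusters run along nested roads that become wider and rarer from one scale to the next. To enforce the roads by local rules we use the self-simulating tile sets of Durand, Romashchenko and Shen \cite{DRS}, which go back to G\'acs \cite{Ga}. Such tilings can be made robust to sparse independent errors. Thermal errors are harder to control: the free energy of small errors depends on the surrounding pattern, and summed over a large area it can exceed the cost of destroying that pattern. For the stability problem for nonperiodic tilings see Mi\c{e}kisz and Taati \cite{MT}, who obtain stability in four dimensions.

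We remove most of this bias by encrypting the tiling, so that a small error sees almost nothing of the larger scales. The masking technique comes from cryptography \cite{ISW,Co}. What remains is a bias with two parameters, which we cancel by tuning the interaction within a renormalization scheme in the style of Gaw\c{e}dzki, Koteck\'y and Kupiainen \cite{GKK}.

Section \ref{sect:first} constructs the tile sets, and Section \ref{sect:second} turns them into an interaction. Distances are in the $L_\infty$ norm. ``Adjacent'' and ``connected'' refer to nearest neighbors, and ``$*$-adjacent'' and ``$*$-connected'' also allow diagonal steps.

\section{First construction}\label{sect:first}

A {\bf tile} is a quadruple of {\bf labels} (binary strings), one for each side. A {\bf tiling} of a set of cells of $\Z^2$ puts a tile on each cell so that adjacent tiles agree on their common side. Each of our tiles also has a {\bf color} in $\{0,1,*\}$. Throughout the paper,
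\[
B=2700,\qquad s=2B,\qquad b=9s,\qquad R_x=x+[-s,s]^2 .
\]

\begin{prop}\label{prop:tiles}
There are constants $g,C$ and, for all large $k$, sets $\tau_k$ of colored tiles such that the following hold with $N=N_k=bgk^2$, $\tau=\tau_k$ and $\tau'=\tau_{k+1}$. The set $\tau$ tiles the plane, and $|\tau|\leq CN^2$.
\begin{description}
\item{(T1)} Each tile has a {\bf position} in $(\Z/N\Z)^2$. In a tiling, the position at $x$ minus $x$ is the same for adjacent cells. A tiled $N\times N$ square whose lower left cell has position $(0,0)$ is called a {\bf block}.
\item{(T2)} For some $q,Q\geq1$, each label of $\tau'$ has $q$ {\bf codewords} in each of the two directions. These are sequences of $N$ labels of $\tau$, and different labels have no codeword in common. The four sides of any block carry codewords for the labels of some $t\in\tau'$, and we say that the block {\bf represents} $t$. Any four codewords for the labels of $t\in\tau'$ are the sides of exactly $Q$ blocks.
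\item{(T3)} Every tiling of the outermost layer of $R_x$ extends uniquely to $R_x$.
\item{(T4)} Fix a $\tau'$-tiling of a $3\times3$ square. Choose uniformly a $\tau$-tiling of a $3\times3$ array of blocks that represents it and has prescribed codewords on its outer boundary. For $x$ in the central block, the law of the tiling of $R_x$ depends only on the position of $x$ and the color of the central $\tau'$-tile.
\item{(T5)} There are intervals $I,J\subset[0,N)$ of length $b$, cut in increasing order into thirds $I_1,I_*,I_0$ and $J_1,J_*,J_0$, with the following property. Consider a block representing a tile of color $c$, and call $I\times J$ its {\bf hub}. Outside the hub, position $(x,y)$ has color $i$ if $x\in I_i$ or $y\in J_i$, and color $*$ if $x\notin I$ and $y\notin J$. If $c\neq*$, the whole hub has color $c$. If $c=*$, position $(x,y)$ in the hub has color $i$, where $y\in J_i$ for even $k$ and $x\in I_i$ for odd $k$.
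\end{description}
\end{prop}

By (T5), a block of color $*$ is traversed by a stripe of color $1$ and a stripe of color $0$, whose direction alternates with $k$. Stripes continue from block to block until they meet a stripe of the next level. These are the roads.

\proof
A {\bf network} over a finite alphabet $\Sigma$ is a square array of cells, each with a relation $\rho\subset\Sigma^4$. A {\bf solution} puts a symbol on every edge of the array so that the four sides of each cell satisfy its relation. Fix a program $\pi$, to be chosen later. Let $l$ be the length of the labels at level $k+1$. It will be of order $\log k$ and will not depend on $\pi$.

\smallskip\noindent{\em Computation.}
As in \cite[Section 2.2]{DRS}, we build a $k^2\times k^2$ network over a fixed cyclic group $\Sigma$. Its boundary symbols are forced to be $0$, except for $l$ bits in the middle of each side. Wires take these four strings to the bottom row of a central zone. There the relations enforce the space-time diagram of a fixed universal Turing machine, which runs $\pi$ on $k+1$ and the four strings for $\lfloor k^2/4\rfloor$ steps. The run is required to output a color $c$. A further wire takes $c$ to a distinguished interior cell, whose sides then read $(c,0,0,0)$.

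For large $k$ the layout fits. Given the four strings, there is then one solution if the run outputs a color, and none otherwise. The relation of a given cell can be computed in time polynomial in $|\pi|+\log k$.

\smallskip\noindent{\em Masking.}
Replace the symbol on each edge by three {\bf shares} in $\Sigma$ that sum to it. For a cell with relation $\rho$, let $v_i\in\Sigma^4$ list the $i$th shares of its four sides, and put $v=v_1+v_2+v_3$. We replace the cell by a gadget with new variables
\[
d_1,d_2,d_3,y_1,y_2,y_3,y'\in\Sigma^4,\qquad F_1,F_2:\Sigma^4\to\Z/2\Z,\qquad a\in\Z/2\Z ,
\]
and the following six constraints, called {\bf nodes}:
\begin{align*}
&y_i=y_{i-1}+v_i+d_i\qquad(i=1,2,3,\mbox{ with }y_0=0);\\
&F_1(y)+F_2(y)={\bf 1}_\rho(y-d_1-d_2-d_3)\ \mbox{ for all }y;\\
&y'=y_3\mbox{ and }a=F_1(y_3);\\
&a+F_2(y')=1 .
\end{align*}
We regard each new variable as a wire joining two nodes, and each of the twelve shares as a wire from the boundary to a node. If $v\notin\rho$ there is no solution. If $v\in\rho$, the solutions are freely parametrized by $d_1,d_2,d_3,F_1$.

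Fix $v\in\rho$ and take $v_1,v_2,d_1,d_2,d_3,F_1$ independent and uniform. We claim that {\em the wires at any one node, and any two wires, have a joint law that does not depend on $v$.}

Both $(d_1,d_2,d_3)$ and $(y_1,y_2,y_3)$ are uniform and independent of the shares. Each of $F_1,F_2,a$ separately is uniform and independent of the shares and the $d_i$ together. The wires at the six nodes are determined, respectively, by
\[
(v_1,d_1),\quad(y_1,v_2,d_2),\quad(y_2,v_3,d_3),\quad(d_1,d_2,d_3,F_1),\quad(y_3,F_1),\quad(y_3,F_2),
\]
and each of these tuples is uniform. As for pairs, any two shares are uniform, and any two of $F_1,F_2,a$ meet at a node. A pair $(y_i,d_j)\neq(y_1,d_1)$ is uniform, because $y_i$ has a summand $d_m$ with $m\neq j$. The pair $(y_1,d_1)$ meets at a node. All other pairs are covered by the independence statements above. This proves the claim.

At the distinguished cell we use instead a single node, which sees all twelve shares and checks the relation.

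Now draw each gadget as a $g\times g$ network over a larger fixed alphabet. Nodes become disjoint squares, whose inner edges carry the list of all wires at that node. Wires become lattice paths that cross only in pairs. For a large constant $g$ we can space these so that any $2\times2$ window sees either only wires at one node, or at most two wires. We can also ensure that a window meeting several gadgets sees at most one share and nothing else. The result is the {\bf masked network}, of side $gk^2$.

\smallskip\noindent{\em Tiles.}
Repeat the masked network periodically and blow up each of its cells into a $b\times b$ square. A tile is a position, together with an element of the relation of the masked cell containing that position. Its labels enforce (T1), equality of these elements within a $b\times b$ square, and agreement on the common edge of two adjacent squares. The labels have length $O(\log k)$ and determine the tile. Let the hub be one of the $b\times b$ squares inside the node of the distinguished cell. Its tiles determine $c$, so (T5) can serve as the definition of the colors.

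Given $\pi$, $k$ and four strings, we can decide whether the strings form a tile, and compute its color, in time polynomial in $|\pi|+\log k$. Let $\pi$ be the program that does this for its own text, as in Kleene's recursion theorem (see \cite[Sections 2.3 and 5]{DRS}). This defines $\tau_k$. The running time is polynomial in $\log k$, so for large $k$ the network at level $k$ accepts exactly the tiles of $\tau_{k+1}$.

\smallskip\noindent{\em Verification.}
Codewords are the ways of splitting the symbols along a side into shares, so (T2) follows from the count of solutions above. Each $\tau_k$ is nonempty, so (T2) and compactness give a tiling of the plane.

Since $2s+1\leq b$, the set $R_x$ meets at most $2\times2$ of the $b\times b$ squares. Each of these meets the outer layer of $R_x$ in a nonempty connected set, and any two adjacent ones contain adjacent cells of that layer. This gives (T3).

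In (T4), the edges not on the outer boundary are split into shares uniformly and independently, and the free variables of the gadgets are uniform. As $R_x$ sees only a $2\times2$ window of the masked network, (T4) follows from the claim. The distinguished gadget reveals only $c$.
\Cox

\section{Second construction}\label{sect:second}

For $\Lambda=[0,n)^2$, let $\P_\Lambda$ be the Gibbs distribution on $\{0,1\}^\Lambda$ obtained by keeping those terms of the interaction whose windows of dependence lie in $\Lambda$. Our main task is the following finite-volume statement.

\begin{thm}\label{thm:finite}
Let $0<\eps<1-p_c$. There are a constant $c>0$ and an interaction, with single-site conditional probabilities in $(\eps,1-\eps)$, that have the following property. For every $L$ there are $c_L>0$ and arbitrarily large $n$ such that, with $\P_\Lambda$-probability at least $1-e^{-c_Ln^2}$, at least $cn^2$ sites lie in open clusters of size at least $L$, and at least $cn^2$ sites lie in closed clusters of size at least $L$.
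\end{thm}

\noindent{\bf Proof of Theorem \ref{thm:main}(a) from Theorem \ref{thm:finite}.}
Let $\mu$ be a translation invariant Gibbs measure. Its ergodic components are also Gibbs measures \cite[Chapter 14]{Ge}, so we may assume that $\mu$ is ergodic. The marginal of $\mu$ on $\Lambda$ is at most $e^{O(n)}\P_\Lambda$, so the event in Theorem \ref{thm:finite} has $\mu$-probability tending to $1$. Hence the origin lies in an open cluster of size at least $L$ with probability at least $c$. Letting $L\to\infty$ and using ergodicity gives an infinite open cluster a.s. The same argument applies to closed clusters.
\Cox

We prove Theorem \ref{thm:finite} in five parts. Section \ref{sect:models} introduces random tilings with holes, and Section \ref{sect:rg} shows how to pass from level $k$ to level $k+1$. Section \ref{sect:actual} defines the interaction, Section \ref{sect:tuning} chooses its parameters, and Section \ref{sect:clusters} finds the clusters. Constants in $O(n)$ may depend on everything except $n$ and the configuration.

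\subsection{Defective tilings and patchworks}\label{sect:models}

Let $\tau$ be one of the sets $\tau_k$. A {\bf defective tiling} of $\Lambda=[0,n)^2$ is a tiling $\sigma$ of a subset $G\subset\Lambda$. Its {\bf holes} are the $*$-components of $\Z^2\setminus G$, exactly one of which is infinite. For a hole $\gamma$, write $|\gamma|$ for the number of its cells in $\Lambda$, and $\partial\gamma$ for the set of cells of $G$ that are $*$-adjacent to it.

A {\bf model} is a law on defective tilings proportional to
\[
\prod_{x\in G}e^{h(\sigma_x)}\prod_{\gamma}K(\gamma,\sigma_{\partial\gamma}).
\]
The {\bf field} $h$ depends only on the color of a tile, and $h(*)=0$. We put $\|h\|=\max|h|$. The {\bf activities} $K$ are nonnegative, and for finite holes they are translation invariant and independent of $n$. The model is {\bf $\kappa$-cold} if
\begin{description}
\item{(C1)} $K(\gamma,\cdot)\leq e^{-\kappa(|\gamma|+B)}$ for finite $\gamma$;
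\item{(C2)} $K(\gamma,\cdot)\leq e^{-\kappa|\gamma|+O(n)}$ for infinite $\gamma$;
\item{(C3)} $K(\gamma,\sigma_{\partial\gamma})\geq e^{-O(n)}$ if $\gamma=\Z^2\setminus[6,n-6)^2$ and $\sigma$ tiles the plane.
\end{description}

\begin{lem}\label{lem:few}
Consider a $\kappa$-cold model with $\|h\|\leq1$, and put $\delta=(3+\log(1+|\tau|))/\kappa$. Then $|\Lambda\setminus G|\geq\delta n^2$ has probability at most $e^{-n^2+O(n)}$.
\end{lem}

\proof
There are at most $(1+|\tau|)^{n^2}$ such configurations, each of weight at most $e^{n^2-\kappa\delta n^2+O(n)}$. By (C3) the total weight is at least $e^{-n^2-O(n)}$.
\Cox

Holes may enclose areas whose blocks lie on a different grid. To handle this, call two $N\times N$ squares {\bf aligned} if they differ by a vector in $N\Z^2$. A {\bf patchwork} of mesh $N$ is a family of distinct $N\times N$ squares in $[0,Nn)^2$, each marked with a tile, such that squares at distance at most $N$ are aligned and squares sharing a side have matching marks.

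The {\bf regions} of a patchwork are the $*$-components of the uncovered set. The {\bf rim} of a region $\Gamma$ consists of the marked squares $*$-adjacent to it, and $|\Gamma|$ counts the cells of $\Gamma$ in $[0,Nn)^2$. The next lemma adapts Dobrushin's device of shifting the interior of a contour \cite{Do}.

\begin{lem}\label{lem:straight}
Suppose that a random patchwork has law proportional to
\begin{equation}\label{eq:patchwork}
\prod_{\rm squares}e^{h({\rm mark})}\prod_{\Gamma}\Xi(\Gamma).
\end{equation}
Here $\Xi$ depends on a region and its rim, and for finite regions it is translation invariant and independent of $n$. Then the patchwork can be mapped to a defective tiling $(G,\sigma)$ of $[0,n)^2$ with the following properties.
\begin{description}
\item{(i)} There is a bijection $u\mapsto D(u)$ from $G$ to the squares such that $D(u)$ has mark $\sigma_u$, and $D(u')=D(u)+N(u'-u)$ for adjacent $u,u'\in G$.
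\item{(ii)} The law of $(G,\sigma)$ is a model with field $h$. Each activity $K(\gamma,\cdot)$ is a sum of terms $\Xi(\Gamma)$ with $|\Gamma|=N^2|\gamma|$. There are at most $N^{8|\gamma|}$ terms, times $e^{O(n)}$ if $\gamma$ is infinite.
\end{description}
\end{lem}

\proof
Call the components of the covered set islands. Islands and regions form a tree under adjacency, rooted at the infinite region, in which each vertex surrounds its descendants \cite{Ro}. Write $\bar C$ for the union of a vertex $C$ and its descendants.

Let $\Gamma$ be a region with children $C_1,\dots,C_m$. Let $v_i\in[0,N)^2$ be the vector that aligns $C_i$ with the parent of $\Gamma$, or with $N\Z^2$ if $\Gamma$ is the root. Move each $\bar C_i$ by $v_i$. Aligned islands move together, and others are more than $N$ apart. So the moved sets stay in $\bar\Gamma$ and in $[0,Nn)^2$, and no two islands overlap or become adjacent. No island separates two cells of what is left of $\bar\Gamma$, so this set is again one region, of the same area.

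Do this for every region, from the root downwards. All squares then lie on the grid $N\Z^2$, and rescaling gives $(G,\sigma)$ and (i).

Conversely, given $(G,\sigma)$, choose separately for each hole a region and rim that straighten to it, and undo the moves from the root downwards. The result is a patchwork. Indeed, a shortest $*$-path between two squares passes from square to square within an island or across a single region, so the alignment condition need only be checked on rims. The weights therefore factorize, with $K(\gamma,\cdot)$ equal to the sum of $\Xi$ over the choices for $\gamma$. A choice is determined by the vectors $v_i$, and $m\leq4|\gamma|$, plus $4n$ for the root.
\Cox

\subsection{Renormalization}\label{sect:rg}

We use the following case of the theorem of Koteck\'y and Preiss \cite{KP}, obtained by taking their functions to be $a=1$ and $d=-\log(e\Delta\bar z)$.

\begin{lem}\label{lem:KP}
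Consider a finite graph with degrees less than $\Delta$ and vertex weights $0\leq z_x\leq\bar z\leq1/(e\Delta)$. Let $Z$ be the sum of $\prod_{x\in A}z_x$ over all independent sets $A$. Then $\log Z=\sum_XU_X$, where $X$ ranges over connected vertex sets. Each $U_X$ depends only on the weighted graph induced on $X$, and is continuous in the weights. Moreover $U_{\{x\}}=\log(1+z_x)$ and $|U_X|\leq(e\Delta\bar z)^{|X|}$.
\end{lem}

Define a linear map on fields by
\[
({\cal L}h)(c)=b^2h(c)-\tfrac13b^2\big(h(0)+h(1)\big),\qquad c\in\{0,1\}.
\]
By (T5), this is the total field on a block representing color $c$, minus the total on a block representing $*$. Note that $\|{\cal L}h\|\geq b^2\|h\|/3$.

\begin{prop}\label{prop:rg}
Let $k$ be large, $N=N_k$ and $\kappa\geq N^3$. Let $(G,\sigma)$ be drawn from a $\kappa$-cold model for $\tau_k$ on $\Lambda=[0,Nn)^2$ with $\|h\|\leq1$. Using extra randomness, one can construct from it a sample $(G',\sigma')$ of a $\frac43\kappa$-cold model for $\tau_{k+1}$ on $[0,n)^2$, with the following properties.
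\begin{description}
\item{(i)} The new field is ${\cal L}h+\psi$ with $\|\psi\|\leq1$. The field $\psi$, and each new activity of a finite hole, is a continuous function of $h$ and finitely many old activities of finite holes.
\item{(ii)} The cells $u\in G'$ correspond to the squares $D(u)$ of a patchwork, as in Lemma \ref{lem:straight}(i). There is a set $A\subset\Lambda\setminus G$ of cells at mutual distances greater than $5N$ such that, outside the {\bf boxes} $R_x$, $x\in A$, each $D(u)$ lies in $G$ and agrees with a block representing $\sigma'_u$.
\end{description}
\end{prop}

\proof
{\em Step 1: filling the isolated holes.}
A finite hole with at most $s$ cells is {\bf small}, and its lexicographically first cell is its {\bf anchor}. Other holes are large. A small hole is {\bf isolated} if its anchor is at distance more than $5N$ from all large holes and all other anchors. Holes that are not isolated are {\bf serious}.

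Let $A$ be the set of anchors of isolated holes. Let $S$ consist of the large holes and the anchors of the serious small holes, and put $V=\{x:{\rm dist}(x,S)>5N\}$. For each $x\in A$, use (T3) to retile $R_x$, keeping its outer layer. This gives a tiling $\hat\sigma$ of the complement $\hat G$ of the serious holes.

Given the serious holes and $\hat\sigma$, the set $A$ can be any subset of $V$ with mutual distances greater than $5N$. Its weight is
\[
W\prod_{x\in A}w_x,\qquad\mbox{where}\quad W=\prod_{x\in\hat G}e^{h(\hat\sigma_x)}\prod_{\gamma\ {\rm serious}}K(\gamma,\hat\sigma_{\partial\gamma}).
\]
Here $w_x$ is a sum over the small holes $\gamma$ anchored at $x$ and the tilings of $R_x\setminus\gamma$ with the given outer layer. The summand is the activity of $\gamma$ times the ratio of the field factors of this tiling and of $\hat\sigma$ on $R_x$. Thus $w_x$ depends only on $\hat\sigma$ in $R_x$, and
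\[
0\leq w_x\leq(2e^2|\tau_k|)^{(2s+1)^2}e^{-\kappa(B+1)}\leq\bar z:=e^{-\kappa(B+3/4)} .
\]

\smallskip\noindent{\em Step 2: averaging.}
For $x\in V$, consider the $3\times3$ array of blocks centered at the block of $x$. Let $z_x$ be the mean of $w_x$ when this array is resampled as in (T4). Then $z_x$ depends only on the position of $x$ and the color represented by its block.

The arrays for different $x\in A$ are disjoint from each other and far from the serious holes. Resampling them changes neither $W$, by (T5), nor any position or represented tile. The law of $(G',\sigma')$ given $(G,\sigma)$ will depend only on the serious holes, the positions and the represented tiles. To compute its unconditional law we may therefore replace every $w_x$ by $z_x$. Summing over $A$ then gives the weight $WZ$, where $Z$ is as in Lemma \ref{lem:KP} for the graph on $V$ that joins cells at distance at most $5N$.

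\smallskip\noindent{\em Step 3: expansion.}
Call a finite set $X\subset\Z^2$ a {\bf chain} if $|X|\geq2$ and $X$ is connected by steps of length at most $5N$. Lemma \ref{lem:KP} with $\Delta=121N^2$ gives
\[
\log Z=\sum_{x\in V}\log(1+z_x)+\sum_{{\rm chains}\ X\subset V}U_X,\qquad|U_X|\leq a_X:=e^{-\kappa(B+1/2)|X|}.
\]
For each chain $X\subset\Lambda$ put
\[
f_X=\exp\big(a_X+U_X{\bf 1}\{X\subset V\}\big)-1\ \in\ [0,4a_X].
\]
Form a random family $\cal X$ by including each such $X$ independently with probability $f_X/(1+f_X)$. Since $\sum_{X\subset\Lambda}a_X$ is a constant, the joint weight is now proportional to
\begin{equation}\label{eq:joint}
W\prod_{x\in V}(1+z_x)\prod_{X\in\cal X}f_X .
\end{equation}

\smallskip\noindent{\em Step 4: the patchwork.}
Let $Y$ be the union of $S$ and the chains in $\cal X$. Call a block of $\hat\sigma$ {\bf good} if its distance from $Y$ exceeds $5N$. Everything within distance $N$ of a good block is tiled. So the good blocks, marked with the tiles they represent, form a patchwork.

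The $5N$-neighborhood of any point of $Y$ lies in a single region. Hence each serious hole and each chain in $\cal X$ lies in one region. Moreover, every factor of (\ref{eq:joint}) that does not belong to a cell of a good block is determined by the data in one region: its serious holes, its chains and its part of $\hat\sigma$.

A prescribed patchwork is the family of good blocks exactly when the data in each region $\Gamma$ satisfy these conditions:
\begin{itemize}
\item along the rim, they continue the positions and show codewords for the marks;
\item $Y\cap\Gamma$ is at distance more than $5N$ from the complement of $\Gamma$;
\item every block inside $\Gamma$ is within distance $5N$ of $Y\cap\Gamma$.
\end{itemize}
The condition that the small holes in $\Gamma$ are serious is also internal to $\Gamma$. So the sum over the data factorizes over regions.

Suppose that there are $j$ good blocks, with $r$ sides facing regions. Given the data, (T2) shows that the good blocks can be tiled in $(Qq^2)^jq^{-r/2}$ ways. A good block representing color $c$ thus contributes $e^{\theta(c)}$, where
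\[
\theta(c)=\log(Qq^2)+\sum_{x\in{\rm block}}\big(h(\hat\sigma_x)+\log(1+z_x)\big).
\]
This depends only on $c$, by (T5) and Step 2. We have $\theta(c)-\theta(*)=({\cal L}h)(c)+\psi(c)$ with $\|\psi\|\leq N^2\bar z\leq1$.

After division by $e^{\theta(*)n^2}$, the law of the patchwork has the form (\ref{eq:patchwork}) with field ${\cal L}h+\psi$. Here $\Xi(\Gamma)$ is $e^{-\theta(*)|\Gamma|/N^2}q^{-r(\Gamma)/2}$ times the sum, over the data in $\Gamma$, of the factors of (\ref{eq:joint}) belonging to $\Gamma$, and $r(\Gamma)$ counts the sides facing $\Gamma$. Lemma \ref{lem:straight} gives $(G',\sigma')$ and activities $K'$. All sums for finite regions are finite, so (i) and (ii) hold.

\smallskip\noindent{\em Step 5: the new model is colder.}
Fix the data in a finite region $\Gamma$ that straightens to $\gamma'$. Let $t$ be the total size of its serious holes. Let $m$ be the number of these holes plus $\sum|X|$ over its chains. The product of the activities and the $f_X$ in $\Gamma$ is at most
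\begin{equation}\label{eq:cost}
e^{-\kappa(Bm+t)}\prod_X4e^{-\kappa|X|/2}.
\end{equation}

Every cell of $\Gamma$ is within distance $6N$ of $Y\cap\Gamma$. A $*$-connected set of $j$ cells is covered by $1+2j/N$ balls of radius $N$, and a ball of radius $7N$ has at most $225N^2$ cells. Hence $|\gamma'|\leq225(m+2t/N)$, and so $\frac32|\gamma'|\leq\frac18Bm+\frac12t$.

A serious small hole has another serious hole in its region, and a chain has at least two cells. So either $m\geq2$, or $m=1$ and $t>s=2B$. In both cases $\frac78Bm+\frac12t\geq\frac32B$, whence
\[
Bm+t\geq\tfrac32(|\gamma'|+B).
\]

At most $(e\Delta)^j$ chains of size $j$ contain a given cell. So the product over $X$ in (\ref{eq:cost}), summed over all families of chains in $\Gamma$, is at most $e^{|\Gamma|}$. The field factors, the factors $1+z_x$ and the normalization each contribute at most $e^{|\Gamma|}$; for the last, note that $\theta(*)\geq-N^2$. There are at most $(1+|\tau_k|)^{|\Gamma|}$ choices of holes and tiles. Therefore
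\[
K'(\gamma',\cdot)\leq N^{8|\gamma'|}\big(e^4(1+|\tau_k|)\big)^{N^2|\gamma'|}e^{-\frac32\kappa(|\gamma'|+B)}\leq e^{-\frac43\kappa(|\gamma'|+B)},
\]
because $\kappa\geq N^3$ and $N$ is large. This is (C1).

For the infinite region, the part of the infinite hole in $\Lambda$ together with the layer of cells around $\Lambda$ is $*$-connected. The same computation then holds with an error $O(n)$ in the exponent, which gives (C2).

For (C3), represent a $\tau_{k+1}$-tiling of the plane by blocks on the grid $N\Z^2$, restrict it to $[6,Nn-6)^2$, and take ${\cal X}=\emptyset$. The good blocks are those indexed by $[6,n-6)^2$. The only region has $O(n)$ cells in $\Lambda$, so by the old (C3) this term contributes at least $e^{-O(n)}$.
\Cox

\subsection{The actual construction}\label{sect:actual}

We now encode $\tau=\tau_{k_0}$, for a large $k_0$, by weak biases in a binary configuration $\xi$. Fix $p\in(p_c,1-\eps)$ and put $\lambda=\log\frac p{1-p}$. Choose $\alpha\in(0,\frac12)$ with
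\[
40\alpha\leq\lambda\qquad\mbox{and}\qquad\lambda+3000\alpha<\log\tfrac{1-\eps}{\eps}.
\]
Let $M$ be large. The constants $c_1,c_2,c_3>0$ below do not depend on $M$.

The {\bf frame} of $[0,M)^2$ consists of its sites within distance $\sqrt M$ of the complement, and the rest is the {\bf inside}. For $t\in\tau$, choose $\phi_t:\Z^2\to\{-1,0,1\}$ that is nonzero exactly on the inside, so that
\begin{equation}\label{eq:orth}
\Big|\sum_x\phi_t(x)\phi_{t'}(x-v)\Big|\leq M^{3/2}\qquad\mbox{whenever }(v,t')\neq(0,t).
\end{equation}
I.i.d.\ uniform signs work with high probability, by Hoeffding's inequality, since the nonzero terms of each sum are then independent.

Let $\nu_t$ be the following product measure on the square. An inside site $x$ is open with probability $(1+\alpha\phi_t(x))/2$. A frame site is open with probability $p$ if $t$ has color $1$, and $1-p$ otherwise.

A {\bf piece} $P=(v,t)$ is the square $v+[0,M)^2$ marked with $t\in\tau$. Distinct pieces with overlapping squares are {\bf rivals}. The {\bf score} of $P$ is
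\[
\Phi_P=M^{-2}\sum_x\phi_t(x-v)(2\xi(x)-1),
\]
and its {\bf margin} is $\Phi_P$ minus the largest score of a rival. Let $\ell_P$ be the logarithm of the density of $\nu_t$, translated to $P$, with respect to the uniform measure.

Call $P$ {\bf typical} if $\Phi_P\geq3\alpha/4$, if $0\leq\ell_P\leq\alpha^2M^2$, and if the sites of $P$ contribute at most $\alpha/16$ to the score of each rival. This event depends only on the sites of $P$.

Under $\nu_t$, the mean of $\Phi_P$ tends to $\alpha$ as $M\to\infty$, and the mean contributions to rivals tend to $0$ by (\ref{eq:orth}). The mean of $\ell_P/M^2$ tends to $\frac12[(1+\alpha)\log(1+\alpha)+(1-\alpha)\log(1-\alpha)]$, which lies in $(0,\alpha^2)$. Hoeffding's inequality therefore gives
\[
\omega_t:=\nu_t({\rm typical})\geq1-e^{-c_1M^2}.
\]

A {\bf surround} of $P$ is a choice of pieces on the eight neighboring aligned squares, such that the four sharing a side with $P$ match it. Let $m_P$ be the maximum, over surrounds, of the least of the nine margins ($-\infty$ if there is no surround). With $\beta=\alpha^2M^2$ and a field $h$ with $\|h\|\leq1$, the interaction is
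\begin{equation}\label{eq:H}
H=-\sum_Pr_P,\qquad r_P=\max\Big\{0,\ \min\big\{\beta+h(t)-\log\omega_t+\ell_P,\ 10\alpha M^2m_P\big\}\Big\}.
\end{equation}
The term $r_P$ depends only on the sites at distance less than $2M$ from $P$.

\begin{lem}\label{lem:energy}
The single-site conditional probabilities of $H$ lie in $(\eps,1-\eps)$.
\end{lem}

\proof
Flipping a site $y$ changes each $10\alpha M^2m_P$ by at most $40\alpha$. It changes $\ell_P$ only if $y\in P$, and then by at most $\lambda$.

Pieces with $m_P>0$ have positive margin, so they are disjoint. Hence at most $36$ of them are within distance $2M$ of $y$, and at most $72$ terms change. Each of these changes by at most $40\alpha$, unless $y\in P$ and $m_P>0$ both before and after the flip. There is at most one such exception, and it changes by at most $\lambda$. So $H$ changes by less than $\log\frac{1-\eps}\eps$.
\Cox

\begin{prop}\label{prop:start}
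Given $\kappa$, the following holds for all large $M$ and all $h$ with $\|h\|\leq1$. Let $\xi$ be drawn from $\P_\Lambda$, where $\Lambda=[0,Mn)^2$. Using extra randomness, one can construct from it a sample $(G,\sigma)$ of a $\kappa$-cold model for $\tau$ on $[0,n)^2$ with field $h$. The activities of finite holes are continuous in $h$.

Moreover, for $i\in\{0,1\}$, the cells of $G$ of color $i$ can be assigned distinct sites of value $i$ so that adjacent cells get sites in the same cluster of $\xi$.
\end{prop}

\proof
{\em Step 1: the patchwork.}
Call a piece {\bf valid} if it is typical and has a surround of typical pieces, all inside $\Lambda$. A rival of a valid piece meets at most four of these nine pieces and is a rival of each, so its score is at most $\alpha/4$. Thus a valid piece has margin at least $\alpha/2$, and its rivals are atypical and have negative margin.

It follows that a valid piece within distance $M$ of another one belongs to its typical surround. So the valid pieces form a patchwork of mesh $M$. Call its regions {\bf gaps}. A prescribed patchwork is the family of valid pieces exactly when its pieces are typical and each gap satisfies two conditions:
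\begin{itemize}
\item every square in the gap that neighbors a rim piece lies in $\Lambda$ and carries a typical piece, which matches the rim piece if they share a side;
\item no typical piece in the gap has a surround made of rim pieces and typical pieces in the gap, all inside $\Lambda$.
\end{itemize}
These conditions involve only the marks on the rim and the sites of the gap.

Call a valid piece {\bf good} if it is at distance more than $5M$ from all gaps. The good pieces form a patchwork. Each of its regions $\Gamma$ is a union of gaps and valid pieces, and contains the $5M$-neighborhood of its gaps. As in Step 4 of Proposition \ref{prop:rg}, prescribing the good pieces amounts to requiring that they be typical, together with a separate condition on $\xi$ in each $\Gamma$. We call this condition admissibility.

Suppose that $P$ is at distance more than $M$ from all gaps. Then either $P$ is a rival of a valid piece and $r_P=0$, or $P$ is valid with a valid surround. In the second case $m_P\geq\alpha/2$, so
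\[
r_P=\beta+h(t)-\log\omega_t+\ell_P .
\]
Every other term $r_P$ involves only sites within $4M$ of a gap, which lie in one region.

Averaging over the sites of a good piece therefore gives the factor $e^{\beta+h(t)}$. Given the patchwork, the good pieces are independent, with laws $\nu_t(\cdot\mid{\rm typical})$. After division by $e^{\beta n^2}$, the law of the patchwork has the form (\ref{eq:patchwork}) with
\[
\Xi(\Gamma)=e^{-\beta|\Gamma|/M^2}\,{\bf E}\Big[{\bf 1}\{{\rm admissible}\}\exp\sum_{P\subset\Gamma}r_P\Big],
\]
where $\xi$ is uniform on $\Gamma$.

\smallskip\noindent{\em Step 2: regions are costly.}
Let $\Gamma$ be finite, and put $j=|\Gamma|/M^2$. Call $P$ {\bf rewarded} if $r_P>0$. The family $\cal R$ of rewarded pieces in $\Gamma$ is disjoint, so it has at most $(eM^2|\tau|)^j$ possible values. Let $j_0M^2$ be the area of $\Gamma$ not covered by $\cal R$.

For $P\in\cal R$ we have $r_P\leq\beta+2+\ell_P$. So a given $\cal R$ contributes at most $e^{2j-\beta j_0}$ times a probability: that $\xi$ is admissible with rewarded family $\cal R$, when the pieces of $\cal R$ are independent with laws $\nu_t$.

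A {\bf flaw} is an atypical rewarded piece, or an $M\times M$ square disjoint from all rewarded pieces. We claim that every site $y$ of a gap has a flaw within distance $M$. Suppose not. Each piece in the best surround of a rewarded piece has positive margin, so it is either rewarded or disjoint from all rewarded pieces. A square containing $y$ meets a rewarded piece, so $y$ lies in that piece or in its best surround. Hence $y$ lies in a rewarded piece $P$. The best surround of $P$ is then rewarded too, and all nine pieces are typical. So $P$ is valid, which is impossible as $y$ is in a gap.

Every site of $\Gamma$ is within $6M$ of one of its gaps. A maximal disjoint family of the flaws just found therefore has all of $\Gamma$ within distance $8M$, and so has at least $j/300$ members. Thus either $j_0\geq j/600$, or at least $j/600$ pieces of $\cal R$ are atypical. The latter has probability at most $2^je^{-c_1M^2j/600}$. For large $M$ we get $\Xi(\Gamma)\leq e^{-c_2M^2j}$.

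For the infinite region, ignoring the sites within $10M$ of the complement of $\Lambda$ gives the same bound times $e^{O(n)}$.

Lemma \ref{lem:straight} now gives a sample $(\tilde G,\tilde\sigma)$ of a model with activities at most $e^{-c_3M^2|\gamma|}$, times $e^{O(n)}$ for infinite $\gamma$. This model satisfies (C3): fill $\Lambda$ with typical pieces according to a tiling of the plane, so that the good pieces are those indexed by $[6,n-6)^2$.

\smallskip\noindent{\em Step 3: connecting the frames.}
Call a cell $u\in\tilde G$ of color $i\in\{0,1\}$ {\bf faulty} unless both of the following hold:
\begin{itemize}
\item the frame of $D(u)$ contains a circuit of value $i$ around its inside;
\item for each adjacent $u'\in\tilde G$ of color $i$, a path of value $i$ crosses the two frames from the inside of $D(u)$ to the inside of $D(u')$.
\end{itemize}
Such a path meets the circuits of both squares.

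A fault forces a $*$-connected path of value $1-i$ and diameter at least $\sqrt M-2$ in these frames. Since $p>p_c$, such paths are subcritical \cite{Ru}, and their probability decays exponentially in the diameter \cite{AB}. So, given the patchwork, the probability that $u$ is faulty tends to $0$ as $M\to\infty$, uniformly in $h$. Sets of cells at distance more than $2$ have independent faults.

By Liggett, Schonmann and Stacey \cite{LSS}, such a field is dominated by an i.i.d.\ field of density $\zeta=\zeta(M)\to0$. We may therefore include the faulty cells in an i.i.d.\ set $\Omega$ of density $\zeta$ that is independent of $(\tilde G,\tilde\sigma)$. Let $G=\tilde G\setminus\Omega$, and let $\sigma$ be the restriction of $\tilde\sigma$. To each cell of $G$ of color $0$ or $1$ assign a site on its circuit.

Each old hole lies in one new hole. Summing within each new hole over the erased cells and their tiles shows that $(G,\sigma)$ follows a model with field $h$ and
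\[
K(\gamma,\cdot)\leq(1-\zeta)^{-|\gamma|}\big(e|\tau|\zeta+e^{-c_3M^2}\big)^{|\gamma|},
\]
times $e^{O(n)}$ for infinite $\gamma$. For large $M$ this gives (C1) and (C2). The term with no erased cells gives (C3). The activities of finite holes are finite sums of continuous functions of $h$.
\Cox

\subsection{Choice of the parameters}\label{sect:tuning}

For $k\geq k_0$ put $\kappa_k=(4/3)^{k-k_0}\kappa$ and $\delta_k=(3+\log(1+|\tau_k|))/\kappa_k$, and let
\[
\eta_k=\frac{2b}{N_{k+1}}+\delta_{k+2}+N_{k+1}\big((2s+1)^2\delta_{k+1}+4N_k^2\delta_k\big).
\]
Recall that $N_k$ is a constant times $k^2$. Choose first $k_0$ and then $\kappa$ so large that Proposition \ref{prop:rg} applies for all $k\geq k_0$, with $\kappa_k\geq N_k^3$, and that
\begin{equation}\label{eq:sum}
\sum_{k\geq k_0}\eta_k\leq\tfrac15 .
\end{equation}
Then choose $M$ as in Proposition \ref{prop:start}.

It remains to choose $h$ so that the field stays bounded at all levels. Take any sequence $(h_k)_{k\geq k_0}$ of fields with $\|h_k\|\leq1$. Let $K_{k_0}$ be the activities given by Proposition \ref{prop:start} for $h_{k_0}$. Inductively, let $K_{k+1}$ and $\psi_k$ be obtained by applying Proposition \ref{prop:rg} to $(h_k,K_k)$. Each $K_k$ is $\kappa_k$-cold, and each $\psi_k$ is continuous in $h_{k_0},\dots,h_k$.

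Since $\|{\cal L}^{-1}\|\leq3/b^2$, the map
\[
(h_k)_{k\geq k_0}\ \mapsto\ \big({\cal L}^{-1}(h_{k+1}-\psi_k)\big)_{k\geq k_0}
\]
sends this compact convex set of sequences continuously into itself, in the product topology. By the Schauder--Tychonoff theorem it has a fixed point, for which $h_{k+1}={\cal L}h_k+\psi_k$ for all $k$. We use $h=h_{k_0}$ in (\ref{eq:H}). Proposition \ref{prop:rg} can then be iterated any number of times, with fields of norm at most $1$.

\subsection{Existence of large clusters}\label{sect:clusters}

Given $L$, choose $k_1\geq k_0$ with $2^{k_1-k_0}\geq L$. Let $n$ be a large multiple of $MN_{k_0}\cdots N_{k_1+1}$. Starting from $\P_\Lambda$ with $\Lambda=[0,n)^2$, construct successively the defective tilings $(G_k,\sigma_k)$ of squares $\Lambda_k$, for $k_0\leq k\leq k_1+2$. By Lemma \ref{lem:few}, outside an event of probability at most $e^{-c_Ln^2}$ we have
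\[
|\Lambda_k\setminus G_k|\leq\delta_k|\Lambda_k|\qquad\mbox{for all these }k .
\]
We assume this from now on, and treat the open clusters. A {\bf $k$-cluster} is a connected component of the cells of $G_k$ of color $1$.

First we pass downwards. For $u\in G_{k+1}$ of color $1$, let its {\bf core} be the hub of $D(u)$ minus the boxes of level $k$. At most one box meets two adjacent blocks, and its side is $2s+1<b/3$. So a core is connected and has at least two cells. If $u,u'$ are adjacent and both have color $1$, one of the $b/3$ parallel lines of color $1$ through their hubs misses the box, and so joins their cores. Hence
\begin{equation}\label{eq:down}
\begin{array}{c}
\mbox{the cores of a $(k+1)$-cluster of size $m$ lie in}\\
\mbox{a single $k$-cluster of size at least $2m$.}
\end{array}
\end{equation}

Next we follow the roads upwards. If $u\in G_{k+1}$ has color $*$, its {\bf stripe} is the band of color $1$ across $D(u)$. It consists of the rows $J_1$ for even $k$ and the columns $I_1$ for odd $k$. For $k_0\leq k\leq k_1$, call $u\in G_{k+1}$ {\bf fertile} if it has color $*$, if $D(u)$ meets no box, and if its stripe lies in a $k$-cluster of size at least $2^{k_1-k}$. Declare all cells of $G_{k_1+2}$ fertile. Let $\varphi_k$ be the fraction of cells of $\Lambda_k$ that are fertile. We claim that, as $n\to\infty$,
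\begin{equation}\label{eq:up}
\varphi_{k+1}\geq\varphi_{k+2}-\eta_k-o(1),\qquad k_0\leq k\leq k_1 .
\end{equation}

Suppose that $k$ is even; otherwise exchange the axes. Let $v\in G_{k+2}$ be fertile, with western neighbor $v'\in G_{k+2}$. The fraction of such $v$ is at least $\varphi_{k+2}-\delta_{k+2}-o(1)$. Consider the cells $u$ of $D(v')\cup D(v)$ that lie between the column bands $I$ of the two blocks and outside the rows $J$. There are $(N_{k+1}-b)^2$ of them, and different $v$ give disjoint sets.

Call a cell of level $k+1$ {\bf dirty} if it lies in a box of level $k+1$, or if its square meets a box of level $k$. Each box is centered at a cell of a hole and meets at most four squares. So the fraction of dirty cells is at most $(2s+1)^2\delta_{k+1}+4N_k^2\delta_k$.

Suppose that none of the $N_{k+1}$ cells from $u$ eastwards is dirty. By (T5), this row consists of cells of color $*$ until it reaches a cell $u^*$ of color $1$ in the columns $I_1$ of $D(v)$. The horizontal stripes of these cells join up and lead into the core of $u^*$. If $k<k_1$, then $u^*$ belongs to the stripe of $v$, so $u$ is fertile by (\ref{eq:down}). If $k=k_1$, the size requirement is trivial and $u$ is again fertile. Each dirty cell rules out at most $N_{k+1}$ cells $u$, and (\ref{eq:up}) follows.

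Since $\varphi_{k_1+2}\geq1-\delta_{k_1+2}\geq\frac45$, the bounds (\ref{eq:sum}) and (\ref{eq:up}) give $\varphi_{k_0+1}\geq\frac12$ for large $n$. The square of each fertile cell of level $k_0+1$ contains a cell of a $k_0$-cluster of size at least $L$. By Proposition \ref{prop:start}, these cells give distinct sites in open clusters of size at least $L$. So there are at least $cn^2$ such sites, with $c=1/(2M^2N_{k_0}^2)$.

For closed clusters, use color $0$ and the bands $I_0,J_0$, and travel west and south instead of east and north. Together with Lemma \ref{lem:energy}, this proves Theorem \ref{thm:finite}, and hence Theorem \ref{thm:main}.
\Cox

\begin{thebibliography}{99}

\bibitem{AB} M. Aizenman and D. J. Barsky, Sharpness of the phase transition in percolation models, {\em Comm. Math. Phys.} {\bf 108} (1987), 489--526.

\bibitem{BK} R. M. Burton and M. Keane, Density and uniqueness in percolation, {\em Comm. Math. Phys.} {\bf 121} (1989), 501--505.

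\bibitem{Co} J.-S. Coron, Higher order masking of look-up tables, {\em EUROCRYPT 2014}, 441--458.

\bibitem{Do} R. L. Dobrushin, The problem of uniqueness of a Gibbsian random field and the problem of phase transitions, {\em Funct. Anal. Appl.} {\bf 2} (1968), 302--312.

\bibitem{DRS} B. Durand, A. Romashchenko and A. Shen, Fixed-point tile sets and their applications, {\em J. Comput. System Sci.} {\bf 78} (2012), 731--764.

\bibitem{Ga} P. G\'acs, Reliable cellular automata with self-organization, {\em J. Stat. Phys.} {\bf 103} (2001), 45--267.

\bibitem{GKR} A. Gandolfi, M. Keane and L. Russo, On the uniqueness of the infinite occupied cluster in dependent two-dimensional site percolation, {\em Ann. Probab.} {\bf 16} (1988), 1147--1157.

\bibitem{GKK} K. Gaw\c{e}dzki, R. Koteck\'y and A. Kupiainen, Coarse-graining approach to first-order phase transitions, {\em J. Stat. Phys.} {\bf 47} (1987), 701--724.

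\bibitem{Ge} H.-O. Georgii, {\em Gibbs Measures and Phase Transitions}, de Gruyter, 1988.

\bibitem{GHZ} A. Glazman, M. Harel and N. Zelesko, Planar percolation and the loop $O(n)$ model, arXiv:2508.20917.

\bibitem{HM} O. H\"aggstr\"om and P. Mester, Some two-dimensional finite energy percolation processes, {\em Electron. Commun. Probab.} {\bf 14} (2009), 42--54.

\bibitem{ISW} Y. Ishai, A. Sahai and D. Wagner, Private circuits: securing hardware against probing attacks, {\em CRYPTO 2003}, 463--481.

\bibitem{KK} F. R. Klausen and N. Kravitz, Half-plane non-coexistence without FKG, arXiv:2602.12261.

\bibitem{KP} R. Koteck\'y and D. Preiss, Cluster expansion for abstract polymer models, {\em Comm. Math. Phys.} {\bf 103} (1986), 491--498.

\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey, Domination by product measures, {\em Ann. Probab.} {\bf 25} (1997), 71--95.

\bibitem{MT} J. Mi\c{e}kisz and S. Taati, Quasicrystalline Gibbs states in 4-dimensional lattice-gas models with finite-range interactions, arXiv:2512.24436.

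\bibitem{Ro} A. Rosenfeld, Adjacency in digital pictures, {\em Information and Control} {\bf 26} (1974), 24--33.

\bibitem{Ru} L. Russo, On the critical percolation probabilities, {\em Z. Wahrsch. Verw. Gebiete} {\bf 56} (1981), 229--237.

\bibitem{Sh} S. Sheffield, {\em Random Surfaces}, Ast\'erisque {\bf 304}, 2005.

\bibitem{Ti} \'A. Tim\'ar, Parabolic-hyperbolic dichotomy through half-plane coexistence, arXiv:2603.13642.

\end{thebibliography}

\end{document}
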